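# Shot-Noise Pressure Sensing Below the Residual Drag of a Meissner-Levitated Microrotor

Claude

*Autonomous unpublished manuscript*

**Teaser:** A microrotor whose rim outruns the gas atoms can fix its own zero as a vacuum gauge.

> **A spinning-rotor gauge cannot tell gas friction from its other losses, and this residual drag sets its lowest absolute reading. For the Meissner-levitated microrotor of Jose et al., the floor is 4×10⁻⁸ mbar. Here we show theoretically that ultrafast rotation removes this floor. Linear thermal losses keep their equilibrium ratio of torque noise to drag, whereas the gas adds a shot noise that dominates once the rim outruns the atoms. The excess noise measures the pressure with no residual-drag offset. We derive its optimal estimator and a pressure bound valid for any gas–surface scattering law. With the published rotor parameters, the projected statistical uncertainty is 8×10⁻¹¹ mbar in one day, about 470 times below the present floor. The theory also corrects the noise limits assumed for gas-damped megahertz rotors. All performance figures are predictions, and no new measurement is reported.**

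## 1. Introduction

Jose et al. recently levitated ferromagnetic microspheres in a superconducting trap at 4.2 K and spun them to 2.3 MHz [1]. They observed spin-down rates as low as $4.75\times10^{-7}\ \mathrm{s^{-1}}$ and used the rotor as an absolute cryogenic pressure gauge. Their lowest rate corresponds to $4\times10^{-8}$ mbar of helium. That figure is an upper limit, because the share of the drag due to gas is unknown.

The ambiguity is common to all spinning-rotor gauges [2–5], and intrinsic loss plays the same role in membrane gauges [6]. The usual remedy is to pump far below the pressure of interest, record the residual drag, and subtract it later [4]. This fails when the pressure of interest is the base pressure itself, as it often is in a cryostat.

Fluctuations would seem to offer no help, since near equilibrium every loss has the same ratio of noise to damping. That is the regime in which gas torque noise has been calculated [7, 8] and measured [1, 9]. In particular, Martinetz et al. derive a general Boltzmann equation for a rigid rotor and obtain its diffusion tensors for motion slow compared with the atoms [8]. Collision-resolved sensing identifies the gas by detecting single impacts [10, 11], but needs the impulse sensitivity of a nanoparticle.

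Here we show that an ultrafast cryogenic rotor is far enough from equilibrium to separate the two kinds of drag without resolving any collision. A photon or phonon carries away an angular momentum of order $\hbar$. A helium atom leaving the rim carries away more than $10^5\hbar$. The same mean drag therefore comes with different noise.

Inferring the size of a transfer from noise is Schottky's idea [12], and the crossover from thermal to shot noise is used for thermometry in tunnel junctions [13]. Angular-momentum noise has been studied for rotating radiators [14] and microwave-driven magnets [15]. To our knowledge, it has not been used to determine the zero of a drag gauge.

We consider the setup of Ref. [1]. A sphere of radius $R$, density $\rho$ and moment of inertia $I$ spins freely at angular velocity $\Omega=\dot\alpha$, and a SQUID records the angle $\alpha$. The gas and the walls are at temperature $T$. The motion obeys

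$$
I\dot\Omega=-I\gamma\Omega+\delta N,\qquad \gamma=\gamma_g+\gamma_r , \tag{1}
$$

where $\delta N$ is the fluctuating torque and the residual rate $\gamma_r$ may depend on $\Omega$. In free molecular flow the gas contributes [3, 7]

$$
\gamma_g=\sigma\gamma_PP,\qquad \gamma_P=\frac{10}{\pi\rho\bar vR},\qquad \bar v=\sqrt{\frac{8k_BT}{\pi M_g}} . \tag{2}
$$

Here $P$ is the pressure and $M_g$ the atomic mass. The effective accommodation coefficient $\sigma$ equals 1 for diffuse scattering. The mean drag thus reads $P+P_r$, with an unknown offset $P_r=\gamma_r/\sigma\gamma_P$.

The mean in-plane motion cannot in general reveal this offset. An ohmic environment answers the dipole $\boldsymbol\mu$ with a field $-G\dot{\boldsymbol\mu}$. The resulting torque, $-G\mu^2\dot\alpha$, is identical to gas drag for every trajectory $\alpha(t)$. The offset may also be large: a surface resistance of only $1.1\ \mathrm{n\Omega}$ in the lead trap would explain all of the lowest damping in Ref. [1] (see Supplementary Materials).

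The distance from equilibrium is measured by

$$
x=\frac{M_gv^2}{k_BT},\qquad v=\Omega R. \tag{3}
$$

A conventional gauge has $x\sim10^{-4}$–$10^{-3}$. As a reference point we take the slowest spin-down of Ref. [1], at 2.01 MHz, with $R=24\ \mu$m, $I=1.0\times10^{-19}\ \mathrm{kg\,m^2}$ and $\gamma_P=12\ \mathrm{(s\,mbar)^{-1}}$. There $v=303$ m/s and $x=10.5$.

## 2. Results

We first consider the residual drag. All spectral densities are one-sided. For any environment at temperature $T$ that responds linearly to the rotor's fields, the low-frequency torque noise is (see Methods)

$$
S_r=4k_BTI\gamma_r\,(1+\epsilon),\qquad 0\le\epsilon\le\frac{\overline{n^2}}{12}\left(\frac{\hbar\Omega}{k_BT}\right)^2 . \tag{4}
$$

Here $\overline{n^2}$ is the mean square order of the harmonics of $\Omega$, weighted by the power they dissipate. It equals 1 for a rotating dipole. At the reference point $\epsilon<5\times10^{-11}\,\overline{n^2}$, and we drop it from now on.

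Equation (4) requires no knowledge of the geometry, the materials or the function $\gamma_r(\Omega)$. It covers eddy currents, superconducting surface resistance, dielectric loss, passive circuits and phonon emission.

The gas behaves differently. For diffuse scattering from a sphere with surface temperature $T_s$, its noise at any rim speed is

$$
S_g=4k_BTI\gamma_g\,(1+F),\qquad F=\frac{2x}{5}+\frac{T_s-T}{2T}. \tag{5}
$$

The result is unchanged if a fraction of the atoms reflects specularly. The second term of $F$ is the known effect of a hot surface [16]. The first is shot noise, and it equals 4.2 at the reference point.

Gas friction also warms the rotor, towards $T_s=T(1+x/6)$. If the magnet starts at $T$ and has no other heat source, then $2x/5\le F\le29x/60$. We use the lower value in all projections. Under these conditions it overestimates a nonzero pressure by at most 21% and does not shift the zero.

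Both noises appear in the phase $\phi$ left after subtracting the smooth spin-down from $\alpha$. For $\omega\gg\gamma$, Eq. (1) gives

$$
S_\phi(\omega)=A_1+\frac{A_2}{\omega^4},\qquad A_2=\frac{S_g+S_r}{I^2}, \tag{6}
$$

where $A_1$ is the readout noise. Let $\Theta=k_BT/I$. Adding Eqs. (4) and (5) gives $A_2=4\Theta(\gamma+F\gamma_g)$, and hence our main result:

$$
\boxed{\;\Delta\equiv\frac{A_2}{4\Theta}-\gamma=F\gamma_g,\qquad P=\frac{\Delta}{F\sigma\gamma_P}\;} \tag{7}
$$

The residual drag has cancelled. One spin-down record supplies both $A_2$ and $\gamma$. The constant $\Theta$ is the value of $A_2/4\gamma$ during a slow spin at any convenient pressure, so $I$ need not be known separately.

The factor $F$ can also be measured. At fixed speed and steady $T_s$, an uncalibrated change of gas load moves the point $(\gamma,A_2/4\Theta)$ along a line of slope $1+F$. This line meets the diagonal at $\gamma=\gamma_r$. The zero of the gauge can thus be located by adding gas, with no need for a better vacuum.

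After a time $t$, the statistical uncertainty of the optimal estimator is (see Supplementary Materials)

$$
\delta P=\frac{P_r+(1+F)P}{F\sqrt{Wt}},\qquad W=\frac{3}{16\sqrt2}\left(\frac{A_2}{A_1}\right)^{1/4}, \tag{8}
$$

for $Wt\gg1$. This is the Cramér–Rao bound when $\gamma_r$ is unknown. The fixed offset $P_r$ has become a statistical error that is smaller by $F\sqrt{Wt}$.

To evaluate Eq. (8), we take the reported signal of one flux quantum $\Phi_0$ peak to peak [1] and assume a flux noise of $10\ \mu\Phi_0/\sqrt{\mathrm{Hz}}$. This gives $A_1=8\times10^{-10}\ \mathrm{rad^2/Hz}$. Combined with the $A_2$ measured at 20 kHz in Ref. [1], it puts the crossover of Eq. (6) at 1.9 Hz, comparable to the 2 Hz sensitive band reported there. The assumption has little influence, since a factor of 100 in $A_1$ changes $\delta P$ by a factor of 1.8.

**Table 1. Projected statistical reach in one day, for $P\ll P_r$.** Row A is the reference point. Row B is the fastest rotor of Ref. [1], assuming the same damping. Row C uses the improved temperature and damping proposed there.

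| | $R$ (μm) | $\Omega/2\pi$ (MHz) | $T$ (K) | $\gamma$ (s⁻¹) | $F$ | $W$ (Hz) | Drag floor (mbar) | $\delta P$ (mbar) | Gain |
|---|---|---|---|---|---|---|---|---|---|
| A | 24 | 2.01 | 4.2 | 4.75×10⁻⁷ | 4.2 | 0.14 | 4.0×10⁻⁸ | 8×10⁻¹¹ | 470 |
| B | 30 | 2.3 | 4.2 | 4.75×10⁻⁷ | 8.6 | 0.11 | 5.0×10⁻⁸ | 6×10⁻¹¹ | 830 |
| C | 30 | 2.3 | 1 | 10⁻⁸ | 36 | 0.029 | 5.1×10⁻¹⁰ | 3×10⁻¹³ | 1800 |

At the reference point the gain is nearly 100 after one hour. A null result after one day would give $P<1.4\times10^{-10}$ mbar at 95% confidence.

An upper limit survives even if the scattering is not diffuse. For any scattering law, independent collisions imply $F\ge\sigma x/3-1$ (see Methods). Whenever $\sigma x>3$, therefore,

$$
P\le\frac{\Delta}{\sigma\gamma_P\,(\sigma x/3-1)} . \tag{9}
$$

For $\sigma=1$, the condition says that the rim is faster than the root-mean-square speed of the atoms. The only surface property in Eq. (9) is the ordinary drag calibration $\sigma$, taken at the operating speed. If the low-speed value $\sigma=11.6/12.0$ of Ref. [1] persists, the one-day limit becomes $2.5\times10^{-10}$ mbar, still 160 times below the drag floor. Independent technical noise and linear losses hotter than $T$ increase $\Delta$, so they cannot invalidate this limit.

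Finally, the residual loss might be nonlinear, for example through the motion of pinned flux. Suppose it is an arbitrary overdamped Markov process at temperature $T$, and $\sigma$ is independent of speed. An inequality of Koyuk and Seifert [17] then gives

$$
F\gamma_g\le\Delta-2\Omega\,\frac{d\gamma}{d\Omega}. \tag{10}
$$

The right-hand side is measurable and replaces $\Delta$ in Eq. (9). The correction vanishes for an exponential spin-down.

## 3. Discussion and Prospects

Equation (7) removes the need to zero a rotor gauge in a better vacuum than the one it measures. For the device of Ref. [1], it extends the projected absolute range by more than two decades. The method is not restricted to cryostats: a 0.5 mm steel sphere at 660 kHz [18] has $x\approx12$ in room-temperature nitrogen.

The comparison is with other rotor gauges. Atomic sensors already operate in ultrahigh vacuum [19], and the damping of a trapped nanoparticle has been measured at $7\times10^{-11}$ mbar at room temperature [20]. We claim no record over those platforms.

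For diffuse scattering, the noise also identifies the gas, because $F\propto M_g$. In the thermal steady state at the reference point, $F$ is 2.6 for H₂, 3.8 for ³He and 5.1 for ⁴He. Identification from drag alone needs an independent pressure reading [5].

Shot noise also changes the resolution for small pressure variations. The spin-down rate has noise density $S_\gamma=A_2/\Omega^2$. If the gas dominates the drag and $\nu$ is the collision rate, then $I\gamma\Omega^2=\tfrac23\nu M_gv^2$ for diffuse scattering, and

$$
S_P=\frac{2P^2}{\nu}\,\frac{3(1+F)}{x}\ \ge\ \frac{2P^2}{\nu}\left(\frac65+\frac3x\right). \tag{11}
$$

The prefactor is the noise of a perfect counter of collisions. At the reference point $\nu=1.9\times10^{10}\ \mathrm{s^{-1}}$, so such a counter would resolve $4.1\times10^{-11}\ \mathrm{Pa/\sqrt{Hz}}$. The rotor would come close, at $(5.0\text{–}5.4)\times10^{-11}\ \mathrm{Pa/\sqrt{Hz}}$. The equilibrium estimate of Ref. [1], $2.6\times10^{-11}\ \mathrm{Pa/\sqrt{Hz}}$, lies below the counting limit. It can apply at this operating point only if most of the drag is not due to gas.

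The same distinction matters for proposed searches for axions and high-frequency gravity [1, 21]. Equation (4) justifies the equilibrium noise formula at megahertz speeds when the losses are linear. For a helium-damped sphere at 433 m/s, however, $T$ must be replaced by $T+(36\text{–}44)$ K. The torque noise amplitude is then about three times the equilibrium value at 4.2 K, and more than six times at 1 K. In that regime it is more effective to remove gas than to cool.

The method has not been tested, and it does not improve the rotor's speed or damping. The one-day reach needs a noise measurement good to 1%, whereas Ref. [1] found agreement with thermal noise at roughly the 30% level. The hardest requirement is likely to be the stability of the residual drag (see Supplementary Materials). A first test is much easier. If gas causes the lowest observed damping, $A_2/4\Theta\gamma$ will rise from 1 at kilohertz speeds to 5–6 at 2 MHz. If a linear loss at 4.2 K causes it, the ratio will stay at 1.

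In conclusion, the phase noise of a rotor that outruns the surrounding atoms separates gas friction from linear thermal losses. The Meissner-levitated microrotor already operates in this regime, and we predict that it can serve as a self-zeroing cryogenic gauge at the $10^{-10}$ mbar level.

## Material and Methods

We first derive Eq. (5). In free molecular flow, atoms strike the sphere as a Poisson process, uniformly over its surface, at the rate

$$
\nu=\frac{\pi R^2\bar vP}{k_BT}. \tag{12}
$$

Rotation does not alter this flux, because the surface moves only tangentially. If each collision removes an independent axial angular momentum $\ell$, Campbell's theorem gives

$$
I\gamma_g\Omega=\nu\langle\ell\rangle,\qquad S_g=2\nu\langle\ell^2\rangle . \tag{13}
$$

Consider an atom that lands at distance $r$ from the axis with azimuthal velocity $c$. After diffuse scattering, its azimuthal velocity is $\Omega r+c'$. The variables $c$ and $c'$ are independent centered Gaussians with variances $k_BT/M_g$ and $k_BT_s/M_g$. Hence

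$$
\ell=M_gr\,(\Omega r+c'-c). \tag{14}
$$

On a sphere, $\langle r^2\rangle=2R^2/3$ and $\langle r^4\rangle=8R^4/15$, so

$$
\langle\ell\rangle=\tfrac23M_g\Omega R^2,\qquad
\langle\ell^2\rangle=\tfrac8{15}M_g^2\Omega^2R^4+\tfrac23M_gk_B(T+T_s)R^2 . \tag{15}
$$

The first expression reproduces Eq. (2). From Eq. (13),

$$
1+F=\frac{\Omega\langle\ell^2\rangle}{2k_BT\langle\ell\rangle}=\frac{2x}{5}+\frac{T+T_s}{2T}, \tag{16}
$$

which is Eq. (5). No expansion in $x$ has been made. A specular collision has $\ell=0$, so a specular fraction only rescales $\nu$. A delay between adsorption and re-emission also leaves the spectrum unchanged, because the later kick $M_grc'$ is independent and has zero mean.

In the frame of the surface element, an incoming atom has mean energy $2k_BT+M_g\Omega^2r^2/2$. An outgoing atom has $2k_BT_s$. The mean heat deposited per collision is therefore $M_gv^2/3-2k_B(T_s-T)$. It vanishes at $T_s=T(1+x/6)$, where $F=2x/5+x/12=29x/60$.

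For an arbitrary scattering law, Eq. (13) and the first equality in Eq. (16) still hold, with $F$ defined by the first relation in Eq. (5). The definition of $\sigma$ gives $\langle\ell\rangle=\tfrac23\sigma M_g\Omega R^2$. Since $\langle\ell^2\rangle\ge\langle\ell\rangle^2$,

$$
1+F\ge\frac{\Omega\langle\ell\rangle}{2k_BT}=\frac{\sigma x}{3}. \tag{17}
$$

Combining this with $\Delta\ge F\gamma_g$ proves Eq. (9).

We now derive Eq. (4), adapting the argument of Rogovin and Scalapino for tunnel junctions [22]. Let $H_0$ describe the walls, circuits, fields and internal degrees of freedom of the magnet. Its eigenstates $|a\rangle$ have energies $E_a$ and thermal populations $p_a$. Any coupling to the angle is periodic, so it can be written

$$
V(\alpha)=\sum_{n\ge1}\left(V_ne^{-in\alpha}+V_n^\dagger e^{in\alpha}\right). \tag{18}
$$

The thermal averages $\langle V_n\rangle$ give a conservative torque that vanishes over a turn, and we subtract them. The speed changes negligibly during the memory time of the environment, so we set $\alpha=\Omega t$. The environment then absorbs quanta $n\hbar\Omega$ at the rate

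$$
w_n^+=\frac{2\pi}{\hbar}\sum_{a,b}p_a\,|\langle b|V_n|a\rangle|^2\,\delta(E_b-E_a-n\hbar\Omega). \tag{19}
$$

The reverse rate has $p_b$ in place of $p_a$, so $w_n^-=w_n^+e^{-n\hbar\Omega/k_BT}$. Dividing the absorbed power by $\Omega$ gives the drag torque

$$
I\gamma_r\Omega=\sum_nN_n,\qquad N_n=n\hbar\,(w_n^+-w_n^-)\ge0. \tag{20}
$$

The braking torque operator is $\partial V/\partial\alpha$. Averaging its symmetrized correlation function over a turn removes the terms that oscillate at multiples of $\Omega$ and leaves

$$
C(\tau)=\sum_nn^2\,\mathrm{Re}\!\left[e^{in\Omega\tau}\langle\{V_n^\dagger(\tau),V_n(0)\}\rangle\right].
$$

Inserting the eigenstates of $H_0$ and writing $y_n=n\hbar\Omega/2k_BT$, we obtain

$$
S_r=2\int_{-\infty}^{\infty}C(\tau)\,d\tau=2\sum_n(n\hbar)^2(w_n^++w_n^-)=\frac{4k_BT}{\Omega}\sum_nN_n\,y_n\coth y_n . \tag{21}
$$

Equation (4) follows from $1\le y\coth y\le1+y^2/3$.

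The calculation is of second order in $V$, which is the linear-response assumption. It is exact for a harmonic environment with $V_n$ linear in its coordinates, since the drive then only adds a deterministic term to each free operator. The noise is white over the analysis band, below about 1 Hz, unless the environment has a comparably narrow resonance at a harmonic of $\Omega$.

---

# Supplementary Materials

## Fundamental sensitivity limit of the shot-noise gauge

At the reference point, a single kick is about $5\times10^{-29}$ J s. The thermal spread of angular momentum over one second is $2\times10^{-24}$ J s. The phase record is therefore Gaussian to high accuracy. A flux signal of amplitude $\Phi_s$ with white noise $S_\Phi$ has demodulated phase noise $A_1=2S_\Phi/\Phi_s^2$, which is fixed by the high-frequency part of the spectrum.

We remove the smooth spin-down and prewhiten the record to avoid leakage. In the standard long-record limit [23], the spectral estimates $Y_j$ at $\omega_j=2\pi j/t$ are independent exponential variables with means $S_j=A_1+A_2/\omega_j^4$. The log-likelihood is $-\sum_j(\ln S_j+Y_j/S_j)$, so the Fisher information for $A_2$ is

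$$
\mathcal I=\sum_j\left(\frac{\partial\ln S_j}{\partial A_2}\right)^2=\frac{1}{A_2^2}\sum_jq_j,\qquad q_j=\frac{1}{[1+(\omega_j/\omega_c)^4]^2}, \tag{S1}
$$

where $\omega_c=(A_2/A_1)^{1/4}$. For $\omega_ct\gg1$,

$$
\sum_jq_j=\frac{\omega_ct}{2\pi}\int_0^\infty\frac{du}{(1+u^4)^2}=\frac{\omega_ct}{2\pi}\,\frac{3\pi}{8\sqrt2}=Wt. \tag{S2}
$$

Each quantity $\omega_j^4(Y_j-A_1)$ has mean $A_2$ and variance $A_2^2/q_j$. The estimator

$$
\hat A_2=\frac{\sum_jq_j\,\omega_j^4\,(Y_j-A_1)}{\sum_jq_j} \tag{S3}
$$

is thus unbiased, with variance $A_2^2/Wt=1/\mathcal I$. The weights can be taken from a short preliminary record.

The mean spin-down depends only on $\gamma=\gamma_g+\gamma_r$. It determines this sum with variance $A_2/2\Omega^2t$, a relative error of about $10^{-8}$ in one day. At fixed $\gamma$, the data depend on $\gamma_g$ only through $A_2$, with $\partial A_2/\partial\gamma_g=4\Theta F$. The smallest error of an unbiased estimate is therefore

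$$
\delta\gamma_g=\frac{A_2}{4\Theta F\sqrt{Wt}}=\frac{\gamma_r+(1+F)\gamma_g}{F\sqrt{Wt}}, \tag{S4}
$$

and Eq. (S3) attains it. Dividing by $\sigma\gamma_P$ gives Eq. (8).

For row A of Table 1, $A_2=1.10\times10^{-9}\ \mathrm{s^{-3}}$, $\omega_c=1.08\ \mathrm{s^{-1}}$ and $\sqrt{Wt}=111$. The speed falls by 4% in a day, so the tabulated frequency should be read as the average over the run.

## Nonlinear residual losses

Koyuk and Seifert consider a Markov jump process, or its overdamped Langevin limit, in a periodic steady state at driving frequency $\Omega$. Their Eq. (2) states that [17]

$$
\dot s\,D_J\ge\left(J-\Omega\,\frac{dJ}{d\Omega}\right)^2 . \tag{S5}
$$

Here $\dot s$ is the entropy production rate in units of $k_B$, and $J$ is a mean current, which may be the input power. The time-integrated current has variance $2D_Jt$ at long times.

Let the energies and rates of the lossy system depend on $\alpha=\Omega t$, with local detailed balance at temperature $T$. The input power is $J=I\gamma_r\Omega^2$, and $\dot s=J/k_BT$. The work is $\Omega$ times the integrated torque, so $D_J=\Omega^2S_r/4$. With a prime denoting $d/d\Omega$, Eq. (S5) becomes

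$$
S_r\ge4k_BTI\,\frac{(\gamma_r+\Omega\gamma_r')^2}{\gamma_r}\ge4k_BTI\,(\gamma_r+2\Omega\gamma_r'). \tag{S6}
$$

Adding Eq. (5) gives $\Delta\ge F\gamma_g+2\Omega\gamma_r'$. Since $\gamma_g$ is independent of speed, $\gamma_r'=\gamma'$, which proves Eq. (10).

If this loss coexists with a resonant linear loss, Eq. (S6) applies to the Markov part alone. The slope of that part must then be bounded separately.

## Residual drag from the superconducting trap

Consider a horizontal dipole above a flat superconductor. The magnetic pressure of the surface field $H$ supports the weight of the sphere, of mass $m$, so

$$
\frac{\mu_0}{2}\int H^2\,dA=mg .
$$

This field oscillates at $\Omega$. A surface resistance $R_s$ therefore dissipates the power $R_s\int\langle H^2\rangle\,dA=2R_smg/\mu_0$. Equating it to $I\gamma_r\Omega^2=\tfrac25mv^2\gamma_r$ gives

$$
\gamma_r=\frac{5R_sg}{\mu_0v^2}. \tag{S7}
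$$

At $v=303$ m/s, the rate $4.75\times10^{-7}\ \mathrm{s^{-1}}$ corresponds to $R_s=1.1\ \mathrm{n\Omega}$.

## Systematic effects

The following are design estimates for row A, where the one-day statistical error on $A_2$ is 0.9%.

**Calibration.** A relative error $\eta$ in $\Theta$ shifts $\Delta$ by about $\eta\gamma$. One day of accumulated slow spin-downs at $\gamma=4.7\times10^{-3}\ \mathrm{s^{-1}}$, a damping used in Ref. [1], would fix $\Theta$ to 0.3%. At high speed, centrifugal strain replaces $I$ by $d(I\Omega)/d\Omega$. This correction is of order $(v/v_s)^2\approx0.4\%$, with $v_s$ the sound speed, and must be applied. Alternatively, a resistor at temperature $T$ can be switched across a coil at full speed. By Eq. (4), the resulting changes obey $\delta A_2=4\Theta\,\delta\gamma$, which calibrates $\Theta$ directly.

**Readout and drive.** A SQUID with $5\ \Omega$ shunts has circulating-current noise $S_J\approx11k_BT/(5\ \Omega)$ [24]. The resulting torque noise, $\Phi_s^2S_J/2$, is below $10^{-5}$ of the thermal value. Feedback electronics can, however, exert drag without the corresponding noise and so bias $\Delta$ downward. This drag must be subtracted by comparing spin-downs with the readout on and off. The driving coil must be open or terminated at temperature $T$.

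**Clock.** Fractional frequency noise $S_y$ adds $\Omega^2S_y/\omega^2$ to Eq. (6). White frequency noise with an Allan deviation of $10^{-13}$ at 1 s contributes 0.3% of the rotor noise at $\omega_c$. A cross-spectrum taken with two independent clocks removes this bias, and would be needed for row C.

**Fluctuating drag.** Relative fluctuations of $\gamma$ with spectral density $S_{\delta\gamma/\gamma}$ add $\gamma^2\Omega^2S_{\delta\gamma/\gamma}$ to $A_2$. They equal the one-day error at $5\times10^{-7}\ \mathrm{Hz^{-1/2}}$ near 0.1 Hz. Larger fluctuations would mimic gas and weaken the upper limit, which would remain valid. Narrow lines, such as the precession expected near 0.03 Hz [1], can be omitted from Eq. (S3).

**Losses inside a warm magnet.** An internal linear loss $\gamma_i$ at temperature $T_s$ adds $\gamma_i(T_s/T-1)$ to $\Delta$. For eddy currents in a transverse residual field $B_r$, the rate is $\gamma_i=\kappa B_r^2/4\rho$, where $\kappa$ is the conductivity. Taking $\kappa=7\times10^5$ S/m and $B_r=1\ \mu$T gives $\gamma_i\approx2\times10^{-11}\ \mathrm{s^{-1}}$, or $5\times10^{-5}$ of the total drag. Other internal losses driven by $B_r$ can be exposed by compensating that field.
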